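\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Arr}{\mathcal{C}^{\mathbf{2}}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Sq}{\mathbb{S}\mathbf{q}}
\newcommand{\Mk}{\mathbf{Mk}}
\newcommand{\dpf}{{\pitchfork\mskip-9.7mu\pitchfork}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The double-categorical small object argument via marked fillers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Berg, Bourke and Seip proved that a small double category of morphisms in a cocomplete category cofibrantly generates an algebraic weak factorisation system, provided that its objects are small, either outright or relative to a proper co-well-powered factorisation system. We give a short direct proof. A lifting operation is recorded by marking the fillers that it chooses, and its compatibility laws then become closure conditions on the marks. Free lifting operations are obtained by repeatedly attaching marked fillers and identifying those which solve the same problem. The argument needs neither pointed endofunctors nor a stabilisation theorem, and it also proves the constructive version of the result.
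\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Quillen's small object argument \cite{Quillen} factorises a map by attaching a filler for each of its lifting problems and repeating until every problem has a solution. Garner \cite{Garner} refined the argument so that it produces the \emph{free} map with chosen fillers, and with it an algebraic weak factorisation system (awfs) in the sense of \cite{GT}. Bourke and Garner \cite{BG} then allowed the generators to form a double category $\J$. The chosen fillers $\phi_j(u,v)$ must now be natural in the squares of $\J$, and must also respect composition of its vertical arrows:
\[
\phi_j\bigl(\phi_i(u,v\circ Uj),v\bigr)=\phi_{j\cdot i}(u,v).
\]

Van den Berg, Bourke and Seip \cite[Theorem 18]{BBS} showed that the awfs generated by $\J$ exists in any cocomplete, locally small category, under either of two smallness hypotheses. The difficulty lies in the equation above, in which one chosen filler is an argument of another. They express it by means of two pointed endofunctors and two natural transformations, construct free ``special algebraic chains'' for these data, and prove by transfinite induction that such chains stabilise. For the second hypothesis they also appeal to a lemma of Koubek and Reiterman \cite{KR}.

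The purpose of this paper is to show that the difficulty goes away when each operation $\phi_j$ is replaced by its image. Nothing is lost in doing so, because a filler determines the problem that it solves. Call a map \emph{$j$-marked} if it is a value of $\phi_j$. The equation then reads:
\begin{center}
\emph{if $d$ is $j$-marked and $d\circ Uj$ is $i$-marked, then $d$ is $(j\cdot i)$-marked.}
\end{center}
This condition makes sense even when some problems have no marked filler and others have several. It can be enforced by adding marks, without changing the underlying object, and the same is true of naturality in squares. What remains is to arrange that each problem has \emph{exactly one} marked filler. We do so by attaching marked fillers and identifying those which solve the same problem. No step of this process changes the maps into an arrow with a lifting operation, so the result is automatically free, and there is no need to show that the chain stabilises.

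The outcome is Theorem \ref{thm:main}, which is the theorem of \cite{BBS} with two small improvements. The right class of the auxiliary factorisation system need not consist of monomorphisms, so that the two hypotheses can be treated at once. Moreover, under either hypothesis the length of the chain is the ordinal that appears in that hypothesis.

\subsection{Related work}

For locally presentable categories the theorem is due to Bourke and Garner \cite[Proposition 23]{BG}, whose proof uses Kelly's results on colimits of monads \cite{Kelly}. A constructive version for $\omega$-small objects is given in \cite[Theorem 20]{BBS}. Van den Berg \cite[Theorem 6.2]{vdB} has since extended it to constructive limit ordinals, again by way of special algebras and algebraic chains. Our proof covers these versions too. Like \cite{BBS}, we pass from free lifting operations to an awfs by a formal result of Bourke, recalled as Theorem \ref{thm:bourke}. We use none of the lemmas of \cite{BBS} or \cite{vdB}.

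Several ingredients of our proof are well known in other settings. Attaching solutions and identifying duplicates is the classical way to reflect onto an orthogonality class; see \cite{Kelly} and \cite[Section 1.C]{AR}. The closest precedent for our use of it is the work of Nikolaus \cite[Section 2]{Nikolaus}. For a set of generating maps, with no compatibility laws, he keeps track of distinguished fillers and identifies competing ones by a colimit. Describing algebraic structure by unique marked fillers is familiar from complicial sets \cite{Verity}. The largest quotient formed in Lemma \ref{lem:reduce} is a standard device in the theory of reflective subcategories (compare \cite{FK}). Finally, the recursion without case distinctions in the proof of Theorem \ref{thm:main} follows Pitts and Steenkamp \cite{PS} and van den Berg \cite{vdB}. Our contribution is the encoding of the double-categorical laws as closure conditions, and the proof to which it leads.

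\subsection{Contents}

Section \ref{sect:prelim} recalls lifting operations and the smallness conditions. Section \ref{sect:marked} introduces marked arrows and the one-step construction. Section \ref{sect:double} iterates this construction to prove Theorem \ref{thm:main} and its constructive form, Theorem \ref{thm:constructive}.

\section{Preliminaries}\label{sect:prelim}

Throughout, $\C$ is a cocomplete, locally small category, $\Arr$ is its category of arrows, and $\Sq(\C)$ is its double category of commutative squares. We fix a small double category $\J$ and a double functor $U\colon\J\to\Sq(\C)$. The composite of vertical arrows $i\colon A\to B$ and $j\colon B\to C$ of $\J$ is written $j\cdot i$. A square $r\colon i\to j$ between vertical arrows has top edge $r_0$ and bottom edge $r_1$.

\subsection{Lifting operations and cofibrant generation}

Let $f\colon X\to Y$ be an arrow of $\C$ and $j\colon A\to B$ a vertical arrow of $\J$. A \emph{$j$-problem} for $f$ is a commutative square $(u,v)$ as below, and a \emph{filler} for it is a map $d$ making both triangles commute.
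\[
\xymatrix{
UA \ar[d]_{Uj} \ar[r]^{u} & X \ar[d]^{f} \\
UB \ar@{-->}[ur]^{d} \ar[r]_{v} & Y
}
\]
Every map $d\colon UB\to X$ is a filler for exactly one $j$-problem, namely $(d\circ Uj,\,f\circ d)$.

A \emph{lifting operation} on $f$ chooses a filler $\phi_j(u,v)$ for every $j$ and every $j$-problem $(u,v)$, subject to the laws
\begin{align}
\phi_j(u,v)\circ Ur_1&=\phi_i(u\circ Ur_0,\,v\circ Ur_1), \label{eq:hor}\\
\phi_j\bigl(\phi_i(u,v\circ Uj),v\bigr)&=\phi_{j\cdot i}(u,v). \label{eq:ver}
\end{align}
In \eqref{eq:hor}, $r\colon i\to j$ is any square and $(u,v)$ any $j$-problem. In \eqref{eq:ver}, $i$ and $j$ are composable and $(u,v)$ is any $(j\cdot i)$-problem. A morphism $(f,\phi)\to(g,\psi)$ is a morphism $(a,b)\colon f\to g$ of $\Arr$ such that $a\circ\phi_j(u,v)=\psi_j(a\circ u,b\circ v)$ for all $j$ and $(u,v)$. This defines a category $\J^\dpf_1$ with a forgetful functor to $\Arr$.

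It is the category of vertical arrows and squares of a double category $\J^\dpf$ over $\Sq(\C)$. An awfs is \emph{cofibrantly generated by $\J$} if its double category of right maps is isomorphic to $\J^\dpf$ over $\Sq(\C)$; see \cite{BG}. We need only the following fact about awfs, which involves no smallness condition on the objects $UA$.

\begin{thm}[{\cite[Proposition 13]{Bourke}}]\label{thm:bourke}
The awfs cofibrantly generated by $\J$ exists if and only if the forgetful functor $\J^\dpf_1\to\Arr$ has a left adjoint.
\end{thm}

\subsection{Smallness}

Let $\alpha$ be a (non-zero) limit ordinal. An \emph{$\alpha$-chain} is any functor on the poset of ordinals below $\alpha$. Given an $\alpha$-chain in $\C$ with colimit cocone $x_n\colon X_n\to X_\infty$, the functor $\C(Z,-)$ preserves this colimit just when:
\begin{itemize}
\item[(S1)] every map $Z\to X_\infty$ factors through some $x_n$; and
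\item[(S2)] two maps $Z\to X_n$ which become equal in $X_\infty$ become equal at some later stage of the chain.
\end{itemize}
We call $Z$ \emph{$\alpha$-small} if this holds for all $\alpha$-chains. Given an orthogonal factorisation system $(E,M)$ on $\C$, we call $Z$ \emph{$(\alpha,M)$-small} if it holds for all $\alpha$-chains whose connecting maps lie in $M$.

The system $(E,M)$ is \emph{co-well-powered} if the maps in $E$ out of any given object form a set up to isomorphism. It is \emph{proper} if $E$ consists of epimorphisms and $M$ of monomorphisms. Recall that the left class of any factorisation system is closed under composition and under wide pushouts of maps with a common domain.

\section{Marked arrows and the one-step construction}\label{sect:marked}

In this section we embed $\J^\dpf_1$ as a full subcategory of a category of marked arrows. We then describe one step towards a reflection onto this subcategory.

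\subsection{Encoding lifting operations by markings}

\begin{defi}\label{def:marking}
A \emph{marking} of an object $X$ of $\C$ consists of a subset of $\C(UB,X)$ for each vertical arrow $j\colon A\to B$ of $\J$, whose elements are called \emph{$j$-marked}, such that:
\begin{itemize}
\item[(H)] if $r\colon i\to j$ is a square and $d$ is $j$-marked, then $d\circ Ur_1$ is $i$-marked;
\item[(V)] if $j\cdot i$ is defined, $d$ is $j$-marked and $d\circ Uj$ is $i$-marked, then $d$ is $(j\cdot i)$-marked.
\end{itemize}
A \emph{marked arrow} is an arrow of $\C$ with a marking of its domain. A \emph{morphism} of marked arrows is a morphism $(a,b)$ of $\Arr$ which preserves marks, in the sense that $a\circ d$ is $j$-marked whenever $d$ is. We write $\Mk$ for the resulting category. A marked arrow is \emph{exact} if, for every $j$, each of its $j$-problems has exactly one $j$-marked filler.
\end{defi}

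The empty subsets form a marking, and any family of subsets generates a least marking. If $Z$ has a marking and $a\colon X\to Z$ is any map, then declaring $d$ to be $j$-marked when $a\circ d$ is $j$-marked defines a marking of $X$. Hence \emph{a map out of an object with a generated marking preserves marks as soon as it does so on the generators}. It follows that $\Mk$ is cocomplete: a colimit is formed in $\Arr$ and given the marking generated by the images of the marked maps.

\begin{prop}\label{prop:encode}
The category $\J^\dpf_1$ is isomorphic over $\Arr$ to the full subcategory of exact arrows in $\Mk$.
\end{prop}

\begin{proof}
A filler determines its problem. So to choose a filler $\phi_j(u,v)$ for each $j$-problem is the same as to give a subset $S_j\subseteq\C(UB,X)$, the image of $\phi_j$, which contains exactly one filler for each $j$-problem.

In each of \eqref{eq:hor} and \eqref{eq:ver}, the left side is a filler for the problem named on the right. The equations therefore say that their left sides lie in $S_i$ and $S_{j\cdot i}$ respectively. Thus \eqref{eq:hor} is (H). The maps $d$ occurring as the left side of \eqref{eq:ver} are exactly those with $d\in S_j$ and $d\circ Uj\in S_i$, since such a $d$ arises from the problem $(d\circ U(j\cdot i),\,f\circ d)$. Thus \eqref{eq:ver} is (V).

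Similarly, given $(a,b)\colon f\to g$ and a lifting operation $\psi$ on $g$, the map $a\circ\phi_j(u,v)$ is a filler for $(a\circ u,b\circ v)$. It therefore equals $\psi_j(a\circ u,b\circ v)$ if and only if it is $j$-marked. So the two notions of morphism agree.
\end{proof}

\subsection{The one-step construction and its universal property}

Our constructions will leave the codomain $Y$ of an arrow fixed. By a morphism \emph{over $Y$} we mean a morphism of $\Mk$ of the form $(k,1_Y)$, and we denote it simply by $k$. The colimit in $\Mk$ of a connected diagram of such morphisms can again be taken over $Y$.

\begin{defi}
Let $k\colon f\to f'$ be a morphism over $Y$. It is a \emph{local equivalence} if composition with it is a bijection $\Mk(f',g)\to\Mk(f,g)$ for every exact $g$, with any codomain. It is \emph{resolving} if, for every $j$ and every $j$-problem $(u,v)$ for $f$:
\begin{itemize}
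\item[(R1)] the problem $(k\circ u,v)$ for $f'$ has a $j$-marked filler; and
\item[(R2)] any two $j$-marked fillers for $(u,v)$ become equal after composition with $k$.
\end{itemize}
\end{defi}

Local equivalences have the two-out-of-three property, because bijections do. A composite of morphisms over $Y$ is resolving as soon as one of its factors is, because morphisms carry marked fillers to marked fillers.

\begin{prop}\label{prop:step}
Every marked arrow $f\colon X\to Y$ admits a resolving local equivalence $f\to f^+$.
\end{prop}

\begin{proof}
Let $\sigma=(j,u,v)$ range over all problems for $f$, where $j\colon A\to B$. Let $X^+$ be the universal object with maps $k\colon X\to X^+$ and $c_\sigma\colon UB\to X^+$ satisfying
\begin{equation}\label{eq:step}
c_\sigma\circ Uj=k\circ u,\qquad
c_\sigma=k\circ d\quad\text{for each $j$-marked filler $d$ of $\sigma$}.
\end{equation}
This is a small colimit: the coequaliser of a pair of maps into $X+\coprod_\sigma UB$. Since $v\circ Uj=f\circ u$ and $v=f\circ d$, there is a unique $f^+\colon X^+\to Y$ with $f^+\circ k=f$ and $f^+\circ c_\sigma=v$. Give $X^+$ the marking generated by declaring each $c_\sigma$ to be $j$-marked. Every $j$-marked $d\colon UB\to X$ is a filler for some $\sigma$, so $k$ preserves marks by \eqref{eq:step}. The same equations give (R1) and (R2).

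Now let $(a,b)\colon f\to g$ be a morphism with $g$ exact, and let $e_\sigma$ be the $j$-marked filler for the problem $(a\circ u,b\circ v)$. Any extension of $(a,b)$ along $k$ has the form $(a^+,b)$, where
\[
a^+\circ k=a\qquad\text{and}\qquad a^+\circ c_\sigma=e_\sigma,
\]
the second equation holding because $a^+\circ c_\sigma$ is a $j$-marked filler for that problem. So there is at most one extension. Conversely, these equations do define a map $a^+$. Indeed $e_\sigma\circ Uj=a\circ u$, and if $d$ is a $j$-marked filler for $\sigma$ then $a\circ d=e_\sigma$ by exactness of $g$. The maps $g\circ a^+$ and $b\circ f^+$ agree on $k$ and on each $c_\sigma$, so they are equal. Finally, $a^+$ preserves marks because it does so on the generators.
\end{proof}

\section{Cofibrant generation by a small double category}\label{sect:double}

We now iterate the construction $f\mapsto f^+$. We first show that smallness makes the colimit of the resulting chain exact, and then how to keep its connecting maps in $M$.

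\subsection{Chains of marked arrows}

\begin{prop}\label{prop:exact}
Let $\alpha$ be a limit ordinal, and let $(f_n\colon X_n\to Y)_{n<\alpha}$ be a chain of marked arrows over $Y$ in which $f_m\to f_n$ is resolving whenever $m<n$. Suppose that $\C(UA,-)$ preserves the colimit of the $X_n$ for every object $A$ of $\J$. Then the colimit $f_\infty\colon X_\infty\to Y$ of the chain in $\Mk$ is exact.
\end{prop}

\begin{proof}
We first check that the images in $X_\infty$ of the marked maps already form a marking. Condition (H) is clear. For (V), suppose that $d$ is the image of a $j$-marked map $d'$ and that $d\circ Uj$ is the image of an $i$-marked map $d''$. We may take $d'$ and $d''$ at the same stage, and by (S2) we may assume that $d'\circ Uj=d''$. Then $d'$ is $(j\cdot i)$-marked, as required. So every $j$-marked map into $X_\infty$ is the image of a $j$-marked map at some stage.

Let $(u,v)$ be a $j$-problem for $f_\infty$. By (S1), $u$ factors through some $u'\colon UA\to X_n$, and $(u',v)$ is then a $j$-problem for $f_n$. By (R1) it acquires a $j$-marked filler at a later stage, whose image is a $j$-marked filler for $(u,v)$.

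Any two $j$-marked fillers for $(u,v)$ are the images of $j$-marked maps $d_1,d_2$ into a common $X_n$. We have $f_n\circ d_1=v=f_n\circ d_2$, and by (S2) we may assume that $d_1\circ Uj=d_2\circ Uj$. Then $d_1$ and $d_2$ fill the same problem for $f_n$, so by (R2) they become equal at a later stage.
\end{proof}

The next lemma is needed only for the second hypothesis of the main theorem.

\begin{lemma}\label{lem:reduce}
Let $(E,M)$ be a co-well-powered factorisation system on $\C$ such that $E$ consists of epimorphisms. Then every marked arrow $f\colon X\to Y$ admits a local equivalence $q\colon f\to\overline f$ such that every local equivalence out of $\overline f$ lies in $M$.
\end{lemma}

\begin{proof}
Call a map $e\in E$ with domain $X$ \emph{admissible} if $a$ factors through $e$ for every morphism $(a,b)$ from $f$ to an exact arrow. Up to isomorphism the admissible maps form a set, and we let $q\colon X\to\overline X$ be their wide pushout. Then $q$ is admissible, and it factors through every admissible map.

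The arrow $1_Y$, with all maps marked, is exact, and $(f,1_Y)\colon f\to 1_Y$ is a morphism. Hence $f=\overline f\circ q$ for some $\overline f$. Give $\overline X$ the marking generated by the images of the marked maps into $X$. If $(a,b)\colon f\to g$ is a morphism with $g$ exact, then $a=\overline a\circ q$ for some $\overline a$. As $q$ is epic, $\overline a$ is unique and $g\circ\overline a=b\circ\overline f$. Also $\overline a$ preserves marks, since it does so on the generators. So $q$ is a local equivalence.

Let $k$ be a local equivalence out of $\overline f$, and write $k=m\circ e$ with $e\in E$ and $m\in M$. Every $a$ as above factors through $k\circ q$, so $e\circ q$ is admissible. Hence $q=s\circ e\circ q$ for some $s$, and $s\circ e=1$ because $q$ is epic. The epimorphism $e$ is therefore invertible, and $k\in M$.
\end{proof}

\subsection{The small object argument}

\begin{thm}\label{thm:main}
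Let $\C$ be a cocomplete, locally small category, $\J$ a small double category and $U\colon\J\to\Sq(\C)$ a double functor. Suppose that $\alpha$ is a limit ordinal for which one of the following holds.
\begin{enumerate}
\item $UA$ is $\alpha$-small for every object $A$ of $\J$.
\item There is a co-well-powered factorisation system $(E,M)$ on $\C$ with $E$ consisting of epimorphisms (for instance, a proper one) such that $UA$ is $(\alpha,M)$-small for every object $A$ of $\J$.
\end{enumerate}
Then the awfs cofibrantly generated by $\J$ exists.
\end{thm}

\begin{proof}
Case (1) is the instance of (2) in which $E$ is the class of isomorphisms and $M$ the class of all maps. In that case we take $\overline f=f$ in Lemma \ref{lem:reduce}.

Give an arrow $f\colon X\to Y$ the empty marking, so that $\Mk(f,g)=\Arr(f,g)$ for every marked arrow $g$. By Proposition \ref{prop:encode}, a local equivalence from $f$ to an exact arrow is then a universal arrow from $f$ to the forgetful functor $\J^\dpf_1\to\Arr$. By Theorem \ref{thm:bourke}, it suffices to construct one.

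We define a chain $(f_n)_{n<\alpha}$ of marked arrows over $Y$, with compatible morphisms $f\to f_n$, by recursion. Given the $f_m$ for $m<n$, let $f_{<n}$ be the colimit in $\Mk$ of the diagram that they form with $f$ adjoined as an initial vertex. In particular $f_{<0}=f$. Put
\begin{equation}\label{eq:chain}
f_n=\overline{(f_{<n})^+},
\end{equation}
and obtain the morphisms from $f$ and the $f_m$ by composing the colimit injections with
\[
f_{<n}\longrightarrow (f_{<n})^+\longrightarrow f_n.
\]
This last composite is a resolving local equivalence, by Proposition \ref{prop:step} and Lemma \ref{lem:reduce}. Hence $f_m\to f_n$ is resolving for all $m<n$.

Suppose that $n\le\alpha$ and that $f\to f_m$ is a local equivalence for all $m<n$. For exact $g$, the functor $\Mk(-,g)$ takes the diagram defining $f_{<n}$ to a diagram of bijections with terminal vertex $\Mk(f,g)$, and takes $f_{<n}$ to its limit. So $f\to f_{<n}$ is a local equivalence, and if $n<\alpha$ then so is $f\to f_n$. By induction, all the $f\to f_n$ are local equivalences, and so is $f\to f_{<\alpha}$.

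By two-out-of-three, each connecting map $f_m\to f_n$ is a local equivalence. It therefore lies in $M$, by \eqref{eq:chain} and Lemma \ref{lem:reduce}. So every $\C(UA,-)$ preserves the colimit of the domains of the $f_n$, and Proposition \ref{prop:exact} shows that $f_{<\alpha}=\colim_{n<\alpha}f_n$ is exact.
\end{proof}

\begin{rem}\label{rem:explicit}
In case (1) the construction is the iteration of the single colimit \eqref{eq:step}. For $\alpha=\omega$, the free lifting operation on $f$ is carried by the colimit of
\[
f\longrightarrow f^+\longrightarrow f^{++}\longrightarrow\cdots,
\]
whose first step is exactly Quillen's pushout. To see how \eqref{eq:ver} comes about, take a $(j\cdot i)$-problem $(u,v)$ for $f$. The first step attaches a filler $c$ for it, and a filler $c'$ for the $i$-problem $(u,v\circ Uj)$. The second attaches a filler $c''$ for the $j$-problem $(c',v)$. Rule (V) makes $c''$ a $(j\cdot i)$-marked map, so the third step identifies it with $c$. In \cite{BBS} this identification is made by the second fork of a joint coequaliser. The two chains differ, but by the universal property their results are isomorphic.
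\end{rem}

\begin{rem}\label{rem:nobars}
The quotient $\overline f$ is what keeps the length of the chain down to $\alpha$ in case (2), but its definition refers to all exact arrows. If one prefers to iterate only the colimit \eqref{eq:step}, one can omit the bar in \eqref{eq:chain} and continue for longer, using the following argument of Koubek and Reiterman \cite[Section 8.5]{KR}.

Define $f_n\colon X_n\to Y$ without bars for all ordinals $n$. For fixed $n$, the $E$-parts of the maps $X_n\to X_m$ form a monotone sequence of quotients of $X_n$. By co-well-poweredness it is constant from some $m=s(n)>n$ onwards, with value $I_n$ say. Choose ordinals $(n_\gamma)_{\gamma<\alpha}$ with $s(n_\gamma)<n_\delta$ whenever $\gamma<\delta$, and let $\beta$ be their supremum. The composites $I_{n_\gamma}\to X_{n_\delta}\to I_{n_\delta}$ form an $\alpha$-chain. They lie in $M$ by cancellation, since the maps from $I_{n_\gamma}$ and $I_{n_\delta}$ to $X_m$ lie in $M$ for large $m$. This chain is interleaved with $(X_n)_{n<\beta}$, so each $\C(UA,-)$ preserves the colimit of the latter. As before, $f\to f_{<\beta}$ is a local equivalence, and $f_{<\beta}$ is exact by Proposition \ref{prop:exact}.
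\end{rem}

\subsection{Constructive aspects}

The proof of case (1) is constructive as it stands. As in \cite{vdB}, we assume that $\C$ has chosen colimits, and we use only the following properties of a limit ordinal $\alpha$. The relation $<$ on its predecessors is transitive and well-founded, and any finitely many of them (possibly none) have a strict upper bound below $\alpha$. Chains are indexed by the partial order ``$m<n$ or $m=n$'', which need not be linear. The basic example is $\omega$.

\begin{thm}[Constructive]\label{thm:constructive}
Let $\C$ be a locally small category with chosen small colimits, $\J$ a small double category and $U\colon\J\to\Sq(\C)$ a double functor. If there is a limit ordinal $\alpha$ in the above sense such that $UA$ is $\alpha$-small for every object $A$ of $\J$, then the awfs cofibrantly generated by $\J$ exists.
\end{thm}

\begin{proof}
We follow case (1) of Theorem \ref{thm:main}, where Lemma \ref{lem:reduce} plays no part. The rules (H) and (V) have at most two premises, so a generated marking is the union of countably many rounds of applying them. Proposition \ref{prop:encode} extracts a lifting operation from an exact arrow by unique choice. The colimit \eqref{eq:step} is indexed by all problems and all their marked fillers, so we never have to decide whether a problem is already solved. The recursion \eqref{eq:chain} does not distinguish between zero, successor and limit stages. Finally, (S1), (S2) and the proof of Proposition \ref{prop:exact} require only that finitely many stages have a common later stage. This constructs the left adjoint, and we conclude by Theorem \ref{thm:bourke}, as in \cite{BBS}.
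\end{proof}

For $\alpha=\omega$ this is \cite[Theorem 20]{BBS}, from which it is deduced in \cite[Corollary 21]{BBS} that the effective Kan fibrations of van den Berg and Faber \cite{BF} are the right maps of an awfs. By Remark \ref{rem:explicit}, the factorisations of that awfs are obtained by iterating the colimit \eqref{eq:step} countably many times.

\end{document}
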